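\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\pmod #1{\ ({\rm mod}\ #1)}

\begin{document}

\title[A problem of Erd\H os on $n-2^h$]{On a problem of Erd\H os
concerning the prime factors of $n-2^h$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P32; Secondary 11A07, 11B25, 11N36}
\keywords{prime factor, power of 2, covering system}

\begin{abstract}
Erd\H os asked whether, for every $r$, some arithmetic progression of
odd integers contains no number $2^h+m$ with $\omega(m)\leq r$. We prove
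that the answer is no, and indeed that almost all integers have this form
for some fixed $r$, unless $2^d-1$ has more than
$\exp(\frac15\sqrt{\log d\log\log d})$ primitive prime factors for
infinitely many $d$. The expected number is $O(\log d)$. The threshold is
sharp apart from the constant $\frac15$. Unconditionally, we show that at
least $x\exp(-(\log\log x)^{2r+1})$ odd integers up to $x$ are not of this
form.
\end{abstract}
\maketitle

\section{Introduction}

Polignac's assertion that each large odd number is a prime plus a power
of 2 holds for a set of positive lower density, as Romanoff \cite{Rom}
showed in 1934. It also fails on a whole arithmetic progression, which
Erd\H os \cite{Erdos50} found in 1950 by means of a covering system. One
may ask whether the failure persists when the prime is replaced by a
number with boundedly many prime factors. Write $\omega(m)$ for the number
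of distinct primes dividing $m$, and put
$$
\cE_r=\{n\geq1\text{ odd}:\ \omega(n-2^h)>r\text{ for all }h\geq0
\text{ with }2^h<n\}.
$$
The problem of Erd\H os \cite{Erdos77} is whether every $\cE_r$ contains
an infinite arithmetic progression.

Cohen and Selfridge \cite{CS} settled the case $r=1$, and Chen \cite{Chen}
proved that $\cE_2$ has positive lower density. For general $r$, Pan
\cite{Pan} developed an argument of Tao \cite{Tao}. He obtained
$x^{1-\epsilon}$ integers $n\asymp x$ with
$\omega(nj\pm a^hk)\geq(\log\log\log x)^{1/3-\epsilon}$ simultaneously for
$2\leq a\leq K$, $1\leq j,k\leq K$ and $0\leq h\leq K\log x$.

Erd\H os observed that a positive answer would follow from the existence
of covering systems with distinct, arbitrarily large moduli. Hough
\cite{Hough} has since proved that no such systems exist. This does not
decide the problem, because the relevant moduli are the orders of 2 modulo
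primes, and different primes can give the same order. For $a\geq2$, let
$\nu_a(d)$ be the number of primes modulo which $a$ has order $d$, that
is, the number of primitive prime factors of $a^d-1$. For $d\geq 3$ put
$$
\cL(d)=\exp\big(\sqrt{\log d\log\log d}\big).
$$
Our main result gives a negative answer, in a strong form, under a mild
growth condition on $\nu_2$.

\begin{Thm}\label{t1}
There is an absolute constant $r_0$ with the following property. Suppose
that $a\geq2$ and
\begin{equation}\label{H}
\nu_a(d)\leq\cL(d)^{1/5}\qquad\text{for all sufficiently large }d.
\end{equation}
Then there is a positive integer $P=P(a)$ such that, for any fixed
integers $j\geq1$ and $k\neq0$, all but $o(x)$ integers $n\in(x,2x]$ admit
an $h\geq1$ with $a^h|k|\leq x/2$ for which $nj+a^hk$ has at most $r_0$
distinct prime factors not dividing $Pk$.

In particular, if \eqref{H} holds for $a=2$, then for all large $r$ the
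set $\cE_r$ has density zero, and so contains no infinite arithmetic
progression.
\end{Thm}

We cannot prove \eqref{H}, so this answer is conditional. However, a
typical integer of size $a^d$ has about $\log d$ prime factors, and the
usual probabilistic model predicts that $\nu_a(d)\ll_a\log d$ for all
$d\geq 2$. Condition \eqref{H} allows more than any power of $\log d$. The
next theorem shows that some upper bound for $\nu_2$ is unavoidable, and
that $\cL$ is the right scale.

\begin{Thm}\label{t2}
If $\nu_2(d)\geq\cL(d)^3$ for all sufficiently large $d$, then every
$\cE_r$ contains an infinite arithmetic progression.
\end{Thm}

Whichever way the problem is decided, $\cE_r$ is not far from having
positive density. For fixed $r$ we can improve the count $x^{1-\epsilon}$
without any hypothesis.

\begin{Thm}\label{t3}
For every $r\geq1$ and all sufficiently large $x$,
$$
|\cE_r\cap[1,x]|\geq x\exp\big(-(\log\log x)^{2r+1}\big).
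$$
\end{Thm}

The proof of Theorem \ref{t1} has two parts. First we exclude coverings by
large primes, using the distortion method of Balister, Bollob\'as, Morris,
Sahasrabudhe and Tiba \cite{BBMST}. The closest earlier result is that of
Klein, Koukoulopoulos and Lemieux \cite{KKL}, in which every modulus may
be repeated a fixed number of times. Here the number of repetitions grows
with the modulus. Then we pass from congruences to almost all integers by
a second moment argument in the manner of Romanoff. Such an argument,
together with the fundamental lemma of the sieve, appears in the 2026
solution of Erd\H os Problem 851 (see \cite{Bloom}), which shows that the
upper density of $\cE_r$ tends to $0$ as $r\to\infty$. To reach density
zero with $r$ fixed, we confine $h$ to a suitable residue class, allow one
extra prime factor, and attach a lower bound sieve weight. Theorem
\ref{t3} follows the scheme of Tao and Pan, with residues chosen at random
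as in the work of Ding, Sun and Zhao \cite{DSZ}.

The three theorems are proved in Sections 2, 3 and 4. The letters
$p,q,\ell$ always denote primes, and $\phi$ is Euler's function. An
integer is $y$-smooth if it has no prime factor above $y$. Implied
constants may depend on $a$, and in Section 4 on $r$. Any other dependence
is shown by a subscript.

\section{Proof of Theorem \ref{t1}}

We use the fundamental lemma of the sieve in the following form.

\begin{Lem}[{\cite[Theorem 19.1]{Kou}}]\label{sieve}
Let $\cP$ be a set of primes not exceeding $z$, and let $D=z^u$ with
$u\geq2$. There are real numbers $\lambda_d^\pm$ with
$|\lambda_d^\pm|\leq1$, supported on squarefree $d\leq D$ composed of
primes in $\cP$, such that
$$
\sum_{d\mid m}\lambda_d^-\leq
\mathbf 1_{p\nmid m\text{ for all }p\in\cP}
\leq\sum_{d\mid m}\lambda_d^+
$$
for all $m$, and
$$
\sum_d\frac{\lambda_d^\pm\rho(d)}d
=(1+O(e^{-u}))\prod_{p\in\cP}\bigg(1-\frac{\rho(p)}p\bigg)
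$$
for every multiplicative $\rho$ with $\rho(p)\in\{1,2\}$ and $\rho(p)<p$
on $\cP$. The implied constant is absolute.
\end{Lem}

Consequently, if we remove $\rho(p)$ residue classes modulo each
$p\in\cP$ from an interval of length $Y$, the number of integers left is
\begin{equation}\label{count}
(1+O(e^{-u}))\,Y\prod_{p\in\cP}\bigg(1-\frac{\rho(p)}p\bigg)+O(D^2).
\end{equation}

For $p\nmid a$, let $o(p)$ be the order of $a$ modulo $p$. The next lemma
says that Romanoff's series is close to 1 once the exponents are
restricted to a class with a highly divisible modulus.

\begin{Lem}\label{romanoff}
Let $y$ be a large integer and $M=\prod_{\ell\leq y}\ell^{\,y}$. Define
$$
g(t)=\prod_{\substack{p\mid a^{Mt}-1\\ p\nmid a^M-1}}
\bigg(1-\frac1p\bigg)^{-1}.
$$
Then, uniformly for $T\geq1$,
$$
\sum_{1\leq t\leq T}g(t)\leq
T\bigg(1+O\bigg(\frac{(\log y)^2}y\bigg)\bigg).
$$
\end{Lem}

\begin{proof}
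Let $f$ range over the squarefree integers coprime to $a(a^M-1)$, and let
$t(f)$ be the order of $a^M$ modulo $f$. Since
$g(t)=\sum_{t(f)\mid t}1/\phi(f)$, we have
\begin{equation}\label{integral}
\frac1T\sum_{t\leq T}g(t)\leq\sum_f\frac1{\phi(f)t(f)}
=\int_1^\infty\sum_{t(f)\leq v}\frac1{\phi(f)}\,\frac{dv}{v^2}
\leq\int_1^\infty e^{S(v)}\frac{dv}{v^2},
\end{equation}
where
$$
S(v)=\sum_{\substack{p\nmid a(a^M-1)\\ t(p)\leq v}}\frac1{p-1}.
$$
There are $O(d)$ primes with $o(p)=d$, and each is congruent to $1$
modulo $d$. Hence
\begin{equation}\label{order}
\sum_{o(p)=d}\frac1{p-1}\ll\frac{\log(2d)}d.
\end{equation}
Put $\sigma=1/\log y$. Then $\log(2m)\ll m^\sigma\log y$, and
$\ell^{2\sigma}<8$ for $\ell\leq y$. So for $Z\geq1$,
\begin{equation}\label{rankin}
\sum_{\substack{m>Z\\ m\ y\text{-smooth}}}\frac{\log(2m)}m
\ll\frac{\log y}{Z^\sigma}\prod_{\ell\leq y}(1-\ell^{2\sigma-1})^{-1}
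\ll\frac{(\log y)^9}{Z^\sigma}.
\end{equation}
Note also that $o(p)=(o(p),M)\,t(p)$.

Suppose that $v\leq y$. For a prime counted in $S(v)$, the order $o(p)$ is
$y$-smooth and does not divide $M$, so it exceeds $2^y$. By \eqref{order}
and \eqref{rankin}, $S(v)\ll1/y$.

Suppose next that $v>y$, and define $Z$ by $Z^\sigma=(\log v)^{12}$. The
primes with $(o(p),M)>Z$ contribute
$$
\ll\frac{(\log y)^9}{Z^\sigma}\sum_{t\leq v}\frac{\log(2t)}t\ll1
$$
to $S(v)$. The other primes have $o(p)\leq Zv$, so there are $O((Zv)^2)$
of them. By Mertens' theorem they contribute at most $\log\log(Zv)+O(1)$.
Thus $e^{S(v)}\ll\log(Zv)\ll(\log v)^2$. Inserting the two bounds into
\eqref{integral} proves the lemma.
\end{proof}

Condition \eqref{H} is used only in the following lemma.

\begin{Lem}\label{nocover}
Assume \eqref{H}. There is a positive multiple $P$ of $a$ such that no
finite family of classes $c_p\pmod{o(p)}$, indexed by distinct primes
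$p\nmid P$, covers $\Z$.
\end{Lem}

\begin{proof}
Write $\nu=\nu_a$, and let $\ell_0$ be a large constant, to be chosen in
terms of $a$. Since $\nu(d)\ll d^{1/2}$, the sum of $\nu(d)/d$ over
$\ell_0$-smooth $d$ converges. Choose $d_0\geq1$ so that the terms with
$d>d_0$ add up to less than $1/2$, and put
$$
P=a\prod_{o(p)\leq d_0}p.
$$
Take a family as in the statement, and let $Q$ be the least common
multiple of its moduli. Let $B_0$ be the union of the classes with
$\ell_0$-smooth modulus. For $\ell>\ell_0$, let $B_\ell$ be the union of
those whose modulus has largest prime factor $\ell$.

We construct a random $h\in\Z/Q\Z$ by choosing its components modulo the
prime powers $\ell^s\,\|\,Q$ in increasing order of $\ell$. For
$\ell\leq\ell_0$ they are uniform and independent, so $\Pr(h\in B_0)<1/2$.
For $\ell>\ell_0$, given the earlier components, let $\alpha_\ell$ be the
proportion of residues modulo $\ell^s$ which would put $h$ in $B_\ell$. If
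$\alpha_\ell\leq1/2$, choose uniformly among the remaining residues.
Otherwise choose uniformly among all residues. Then
\begin{equation}\label{markov}
\Pr(h\in B_\ell)\leq\Pr(\alpha_\ell>1/2)\leq4\,\E\alpha_\ell^2.
\end{equation}
At each step, no residue receives more than twice its uniform probability.
Therefore
$$
\Pr(h\equiv c\pmod m)\leq\frac{2^{\omega(m)}}m
$$
for all $c$ and all $m\mid Q$.

Consider a class in $B_\ell$, with modulus $\ell^im$ where $\ell\nmid m$.
It contributes at most $\ell^{-i}$ to $\alpha_\ell$, and it contributes
nothing unless $h\equiv c_p\pmod m$. Hence
\begin{equation}\label{second}
\E\alpha_\ell^2\leq\sum_{i,i'\geq1}\ \sum_{m,m'\ \ell\text{-smooth}}
\frac{\nu(\ell^im)\,\nu(\ell^{i'}m')}{\ell^{i+i'}}\cdot
\frac{2^{\omega([m,m'])}}{[m,m']}.
\end{equation}

Put $\sigma=(\log\log\ell)/(4\log\ell)$. We claim that, when $\ell$ is
large,
\begin{equation}\label{linear}
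\cL(d)^{1/5}\leq\ell^{1/8}d^{\sigma}\qquad\text{for all }d\geq\ell.
\end{equation}
Write $u=\log d$ and $v=\log\ell$. If $u\leq v^3$, the inequality of
arithmetic and geometric means gives
$$
\frac v8+\sigma u\geq\sqrt{\frac{u\log v}8}
\geq\sqrt{\frac{u\log u}{24}}\geq\frac15\sqrt{u\log u}.
$$
If $u>v^3$, then $\sigma u\geq u/v\geq u^{2/3}\geq\frac15\sqrt{u\log u}$.
This proves \eqref{linear}.

We insert \eqref{H} and \eqref{linear} into \eqref{second}, and use
$(mm')^\sigma\leq[m,m']^{2\sigma}$. Exactly $2s+1$ pairs have least common
multiple $q^s$, so
$$
\E\alpha_\ell^2\ll\ell^{1/4}
\bigg(\sum_{i\geq1}\ell^{-i(1-\sigma)}\bigg)^2
\prod_{q\leq\ell}\bigg(1+\sum_{s\geq1}
\frac{2(2s+1)}{q^{s(1-2\sigma)}}\bigg).
$$
We may assume that $\sigma\leq1/8$. Also $q^{2\sigma}\leq\sqrt{\log\ell}$
for $q\leq\ell$. Each factor of the product is therefore
$1+O(\sqrt{\log\ell}/q)$, and
$$
\E\alpha_\ell^2\ll\ell^{-7/4}
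\exp\big(O(\sqrt{\log\ell}\,\log\log\ell)\big)\ll\ell^{-3/2}.
$$
The implied constant does not depend on $\ell_0$ or on the family. By
\eqref{markov}, a large enough $\ell_0$ gives
$\sum_{\ell>\ell_0}\Pr(h\in B_\ell)<1/2$. Thus, with positive probability,
$h$ lies in none of the classes.
\end{proof}

Now fix $j$ and $k$. Let $y$ and $M$ be as in Lemma \ref{romanoff}, and
let $W$ be the product of the primes dividing $2ajk(a^M-1)$. The next
lemma, which is unconditional, deals with all primes not dividing $W$.

\begin{Lem}\label{moment}
There is an absolute constant $r_0$ such that the following holds for any
integers $b$ and $h_0$. Put
$$
\cH=\{h\geq1:\ h\equiv h_0\pmod M,\ a^h|k|\leq x/2\}.
$$
Call $n$ exceptional if, for every $h\in\cH$, the number $nj+a^hk$ has
more than $r_0$ distinct prime factors not dividing $W$. Then
$$
\limsup_{x\to\infty}\frac Wx\,
|\{x<n\leq2x:\ n\equiv b\pmod W,\ n\text{ exceptional}\}|
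\ll\frac{(\log y)^2}y.
$$
\end{Lem}

\begin{proof}
Choose an absolute integer $u_0\geq2$ such that the factor $1+O(e^{-u_0})$
in Lemma \ref{sieve} is at least $1/2$. Put
$$
\theta=\frac1{10u_0},\qquad r_0=1+\frac2\theta.
$$
Fix a small $\eta\in(0,\theta)$, and put
$\delta=\eta^{-4}e^{-1/(10\eta)}$. Let $x$ be large in terms of all these
parameters and $W$, and write $L=\log x$.

Let $\lambda_d$ be the lower weights of Lemma \ref{sieve} for the primes
in $(x^\eta,x^\theta]$, with $D=x^{1/10}$. By Mertens' theorem,
\begin{equation}\label{Lambda}
\Lambda:=\sum_d\frac{\lambda_d}d\gg\eta,\qquad
\sum_d\frac{|\lambda_d|}d\leq
\prod_{x^\eta<p\leq x^\theta}\bigg(1+\frac1p\bigg)\ll\frac1\eta.
\end{equation}
Let $\cP$ be the set of primes $p\leq x^\eta$ with $p\nmid W$, and let
$\cQ\subseteq\cP$ be the set of primes in $(L^{10},x^\eta]$. Set $I(m)=1$
if exactly one prime of $\cP$ divides $m$ and this prime lies in $\cQ$.
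Otherwise set $I(m)=0$. Define
$$
w(m)=I(m)\sum_{d\mid m}\lambda_d.
$$
For $1\leq m\leq x^2$ we have $|w(m)|\leq2^{2/\eta}I(m)$. If moreover
$w(m)>0$, then $m$ has no prime factor in $(x^\eta,x^\theta]$, and so at
most $r_0$ prime factors not dividing $W$.

Write $m_h=nj+a^hk$. For $n\in(x,2x]$ and $h\in\cH$ this lies in
$[1,x^2]$. Hence every exceptional $n$ satisfies
$$
R(n):=\sum_{h\in\cH}w(m_h)\leq0.
$$
Let $\E$ denote the average over $n\in(x,2x]$ with $n\equiv b\pmod W$. Put
$$
V=\prod_{p\in\cP}\bigg(1-\frac1p\bigg),\qquad
H=\sum_{q\in\cQ}\frac1q,\qquad \mu=VH\Lambda,\qquad T=|\cH|.
$$
We have $V\gg1/L$, $H\sim\log L$ and $T\gg_M L$. Thus $\mu\gg_\eta1/L$,
and $T\mu\to\infty$ as $x\to\infty$.

For the first moment, write
\begin{equation}\label{expand}
w(m)=\sum_{q\in\cQ}\sum_d\lambda_d\,\mathbf 1_{qd\mid m}\,
\mathbf 1_{p\nmid m\text{ for all }p\in\cP\setminus\{q\}}.
\end{equation}
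Here $qd\leq x^{1/5}$, and the condition $qd\mid m_h$ confines $n$ to one
class modulo $Wqd$. We apply \eqref{count} along this class, with
$D=x^{1/10}$ and $u=1/(10\eta)$. The missing factor at $q$ is
$1+O(L^{-10})$, and the remainder terms contribute $O(x^{-1/5})$ to the
average. In view of \eqref{Lambda},
\begin{equation}\label{first}
\E\,w(m_h)=(1+O(\delta))\mu.
\end{equation}
In the same way $\E\,I(m_h)\ll VH$, whence
\begin{equation}\label{diagonal}
\E\,w(m_h)^2\ll_\eta\mu.
\end{equation}

Now let $h,h'\in\cH$ be distinct. Then
$\Delta=m_h-m_{h'}=k(a^h-a^{h'})$ satisfies $0<|\Delta|\leq x$. Use
\eqref{expand} to write $w(m_h)w(m_{h'})$ as a sum over quadruples
$(q,d,q',d')$. Call a quadruple regular if $qd$, $q'd'$ and $\Delta$ are
pairwise coprime.

If an irregular quadruple gives a nonzero term at $n$, then $m_h$ is
divisible by a prime $p\mid\Delta$ with $L^{10}<p\leq x^\theta$. There are
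at most $L$ such primes, so this happens for a proportion $O(L^{-9})$ of
the $n$. At each $n$, at most $2^{4/\eta}$ terms are nonzero. Hence the
irregular quadruples contribute $O_\eta(L^{-9})$ to the average. We also
have
$$
\sum_{\text{irregular}}\frac{|\lambda_d\lambda_{d'}|}{qdq'd'}
\ll\frac{H^2}{\eta^2}\bigg(\sum_{p>L^{10}}\frac1{p^2}
+\sum_{\substack{p>L^{10}\\ p\mid\Delta}}\frac1p\bigg)\ll_\eta L^{-8}.
$$

A regular quadruple confines $n$ to one class modulo $Wqdq'd'$, on which
$q\nmid m_{h'}$ and $q'\nmid m_h$ hold automatically. Each
$p\in\cP\setminus\{q,q'\}$ removes $\rho(p)$ classes, where $\rho(p)=1$ if
$p\mid\Delta$ and $\rho(p)=2$ otherwise. Note that $2\notin\cP$. We apply
\eqref{count} as before. There are at most $x^{2/5}$ quadruples, so the
remainder terms again contribute $O(x^{-1/5})$. Using \eqref{Lambda}, we
obtain
$$
\E\,w(m_h)w(m_{h'})=(1+O(\delta))H^2\Lambda^2
\prod_{p\in\cP}\bigg(1-\frac{\rho(p)}p\bigg)+O_\eta(L^{-8}).
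$$
A prime of $\cP$ which divides $\Delta$ divides $a^{|h-h'|}-1$ but not
$a^M-1$. So the product is at most $V^2g(|h-h'|/M)$, and
\begin{equation}\label{offdiagonal}
\E\,w(m_h)w(m_{h'})\leq(1+O(\delta))\,\mu^2g(|h-h'|/M).
\end{equation}
By Lemma \ref{romanoff},
$$
\sum_{\substack{h,h'\in\cH\\ h\neq h'}}g\bigg(\frac{|h-h'|}M\bigg)
=2\sum_{s=1}^{T-1}\sum_{t\leq s}g(t)
\leq T^2\bigg(1+O\bigg(\frac{(\log y)^2}y\bigg)\bigg).
$$
Combining this with \eqref{first}, \eqref{diagonal} and
\eqref{offdiagonal}, we find that
$$
\E\bigg(\frac{R(n)}{T\mu}-1\bigg)^2
\leq O\bigg(\delta+\frac{(\log y)^2}y\bigg)
+O_\eta\bigg(\frac1{T\mu}\bigg).
$$
The left side is at least the proportion of exceptional $n$. Let
$x\to\infty$ and then $\eta\to0$. Since $\delta\to0$ and $r_0$ does not
depend on $\eta$, the lemma follows.
\end{proof}

We can now prove Theorem \ref{t1}. Take $P$ from Lemma \ref{nocover}, and
fix a class $b$ modulo $W$. Consider a prime $p\mid W$ with $p\nmid Pk$.
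In particular $p\nmid ak$. If $p\mid j$, then $p$ never divides $bj+a^hk$.
If $p\nmid j$, then $p\mid a^M-1$, so $o(p)\mid M$, and the solutions $h$
of
$$
bj+a^hk\equiv0\pmod p
$$
form at most one class modulo $o(p)$. By Lemma \ref{nocover}, some integer
$h_0$ lies outside all these classes. Thus, whenever $n\equiv b\pmod W$
and $h\equiv h_0\pmod M$, every common prime factor of $nj+a^hk$ and $W$
divides $Pk$.

Apply Lemma \ref{moment} to $b$ and $h_0$, and sum over $b$. The
conclusion of the theorem then holds for all but
$(O((\log y)^2/y)+o(1))x$ integers $n\in(x,2x]$. Neither $P$ nor $r_0$
depends on $y$, so we may let $y\to\infty$.

Finally, take $a=2$, $j=1$, $k=-1$, and sum over dyadic intervals. This
shows that $\cE_r$ has density zero for all $r\geq r_0+\omega(P)$.\qed

\section{Proof of Theorem \ref{t2}}

In this section and the next, $a=2$. Suppose that we are given a finite
set of odd primes. For each of them choose $c_p$ modulo $o(p)$ uniformly
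and independently, and let $X(h)$ be the number of $p$ with
$h\equiv c_p\pmod{o(p)}$. For $0<t<1$,
\begin{equation}\label{tail}
\Pr(X(h)\leq r)\leq t^{-r}\,\E\,t^{X(h)}
\leq t^{-r}\exp\bigg(-(1-t)\sum_p\frac1{o(p)}\bigg).
\end{equation}
Let $W=2\prod_pp$, and define $b$ modulo $W$ by
\begin{equation}\label{crt}
b\equiv1\pmod2,\qquad b\equiv2^{c_p}\pmod p\quad\text{for all }p.
\end{equation}
If $n\equiv b\pmod W$ and $n>2^h$, then $\omega(n-2^h)\geq X(h)$.

Let $y$ be large, and let $Q$ be the product of the primes in $(y/2,y]$.
There are at least $y/(3\log y)$ such primes, and $Q\leq e^y$. Put
$u=\lfloor\log y/\log\log y\rfloor$, and let $\mathcal D$ be the set of
divisors of $Q$ with exactly $u$ prime factors. Since
$\binom Nu\geq(N/u)^u$,
$$
\sum_{d\in\mathcal D}\frac1d\geq(3u\log y)^{-u}
\geq(\log y)^{-2u}\geq y^{-2}.
$$
For $d\in\mathcal D$ we have $\log d\sim(\log y)^2/\log\log y$. Hence
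$\cL(d)=y^{\sqrt2+o(1)}$, and the hypothesis gives $\nu_2(d)\geq y^4$.

Use all primes $p$ with $o(p)\in\mathcal D$, so that
$\sum_p1/o(p)\geq y^2$. The function $X$ has period $Q$. By \eqref{tail}
with $t=1/2$, the probability that $X(h)\leq r$ for some $h$ is at most
$2^re^{y-y^2/2}<1$. Thus for some choice of the $c_p$, every positive
$n\equiv b\pmod W$ belongs to $\cE_r$.\qed

\section{Proof of Theorem \ref{t3}}

We need a special case of Shiu's theorem.

\begin{Lem}[{\cite[Theorem 1]{Shiu}}]\label{shiu}
Uniformly for $0<t\leq1$, $Y\geq2$, $1\leq f\leq Y^{1/2}$ and $(c,f)=1$,
$$
\sum_{\substack{m\leq Y\\ m\equiv c\pmod f}}t^{\omega(m)}
\ll\frac{Y(\log Y)^{t-1}}{\phi(f)}.
$$
\end{Lem}

Let $x$ be large and $D=\lfloor(\log\log x)^{r+1/3}\rfloor$. By Bang's
theorem \cite{Bang}, for every $d\geq7$ there is a prime with $o(p)=d$.
Take one such prime for each $7\leq d\leq D$. Then
$\sum_p1/o(p)=\log D+O(1)$, and \eqref{tail} with $t=1/\log D$ gives
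$\Pr(X(h)\leq r)\ll(\log D)^r/D$. We may therefore fix the $c_p$ so that
the set
$$
\cH=\{h\geq0:\ 2^h<x,\ X(h)\leq r\}
$$
satisfies
$$
|\cH|\ll\frac{(\log D)^r}D\log x.
$$
Define $W$ and $b$ as in \eqref{crt}. Then $W\leq2^{D^2}=x^{o(1)}$, and so
$W/\phi(W)\ll\log D$.

Let $\mathcal S=\{1\leq n\leq x:\ n\equiv b\pmod W\}$. If
$n\in\mathcal S\setminus\cE_r$, then $n>2^h$ and $\omega(n-2^h)\leq r$ for
some $h\in\cH$. Fix $h$, and put $f=W/(b-2^h,W)$. The positive integer
$m=(n-2^h)f/W$ is at most $xf/W$, lies in a fixed reduced class modulo
$f$, and has $\omega(m)\leq r$. By Lemma \ref{shiu} with $t=1/\log\log x$,
the number of such $n$ is
$$
\ll t^{-r}\,\frac{xf}{W\phi(f)\log x}
\ll\frac xW\cdot\frac{(\log\log x)^r\log D}{\log x}.
$$
Summing over $h\in\cH$, we get
$$
|\mathcal S\setminus\cE_r|\ll\frac xW\cdot
\frac{(\log\log x)^r(\log D)^{r+1}}D,
$$
and the last factor tends to zero. Hence, for large $x$,
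$$
|\cE_r\cap[1,x]|\geq\frac x{2W}\geq
x\exp\big(-(\log\log x)^{2r+1}\big).
$$
This completes the proof.\qed

\begin{Rem}
An unconditional negative answer to the problem of Erd\H os would need new
information even about the Fermat numbers $F_i=2^{2^i}+1$. Every prime
factor of $F_i$ has $o(p)=2^{i+1}$, and any list of powers of 2 with
reciprocal sum at least 1 is the list of moduli of a covering system. So
if $\sum_i\omega(F_i)/2^i$ diverges, there are infinitely many coverings
using disjoint sets of primes, and every $\cE_r$ contains an arithmetic
progression. The elementary bound $\omega(F_i)\ll2^i/i$ does not exclude
this. Nevertheless, Theorem \ref{t1} gives strong reason to believe the
following.
\end{Rem}

\begin{Conj}
There is an $r$ such that almost all positive integers can be written as
$2^h+m$ with $m\geq1$ and $\omega(m)\leq r$.
\end{Conj}

\end{document}
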